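\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\vp}{\varphi}
\newcommand{\mf}{\bar\phi}

\title{The absence of defects from the NLO 2PI correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations in 1+1 dimensions indicate that the 2PI effective action, truncated at next-to-leading order (NLO) in $1/N$, misses topological defects. We prove a no-go theorem for the classical NLO equations of the damped O($N$) model, valid in any dimension and for any $N$, volume and homogeneous Gaussian initial state, with or without a mean field. Once the energy density has fallen to a small value $E$, the equal-time correlator becomes exponentially small at momenta above $E^{1/4}$, in units of the mass. This excludes the Porod tail of dilute kinks, walls, vortices, strings and monopoles. For textures, which have no tail, we prove that a stable late-time NLO state cannot contain both the texture signal and a Goldstone pole, whereas the full theory contains both.
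\end{abstract}

\section{Introduction}

Few methods can follow a quantum field far from equilibrium over long times. One of the most widely used is the $1/N$ expansion of the 2PI effective action at next-to-leading order (NLO) \cite{Berges,Aarts}. It includes scattering and memory, it does not require a weak coupling, and it has become a standard tool for highly occupied systems \cite{Orioli}. Its classical limit can be compared with lattice simulations of the full theory \cite{AartsBerges}.

A demanding test is a symmetry breaking transition, in which topological defects form \cite{Kibble}. Rajantie and Tranberg \cite{RT} derived the imprint of kinks ($N=1$) and textures ($N=2$) on the two-point function in 1+1 dimensions. They found both signals in full simulations and neither in the NLO solution. Berges and Roth \cite{BR} found the same with a homogeneous mean field and an external source, and recovered the defects by giving up homogeneity. The signal of domain walls was measured in two and three dimensions in Ref.~\cite{RT2}, and defects continue to be studied in highly occupied scalar theories \cite{Noel}.

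The evidence against the homogeneous NLO equations is numerical. It covers one spatial dimension, a few parameter values and finite times. At leading order the absence of a defect tail can be read off from the explicit solution \cite{Bray}, but NLO resums infinitely many powers of $1/N$, and there is no such solution. We are not aware of an earlier proof that it must fail.

In this paper, we give one. Our main result, Eq.~(\ref{main}), bounds the weight of the NLO correlator above a fixed momentum by a quantity that vanishes faster than any power of the energy density. Defects with a core give a power. The constants do not depend on $N$, the dimension, the volume, the lattice spacing or the initial state.

The proof uses several older ideas. Self-consistent closures of this type have linear Langevin representations \cite{Leith}, and they are exact for models with random couplings \cite{Kraichnan}. For the NLO approximation, also known as self-consistent screening \cite{SCSA}, such a model was given by Bouchaud et al.~\cite{BCKM}, who observed that its energy is positive. We use a deterministic version, built on a Fock space like the master fields of matrix models \cite{GG}. Exponentially weighted energy estimates go back to Foias and Temam \cite{FT}. It is also known in turbulence that such closures miss intermittency \cite{CHKK}. What we add is a bound on the NLO vertex that turns this shortcoming into a theorem about the two-point function.

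Section \ref{model} defines the model, and section \ref{signals} collects the signals that defects leave in the propagator. In section \ref{nlo} we rewrite the NLO equations as an equation with a single time and bound its vertex. Section \ref{absence} contains the no-go results and section \ref{conclusions} our conclusions. Two appendices prove the equivalence used in section \ref{nlo} and the properties of the full theory that we compare with.

\section{Model and defects\label{model}}

We consider $N\ge1$ classical real fields with the potential $-\frac12\mu^2\phi_a\phi_a+\frac{\lambda}{24N}(\phi_a\phi_a)^2$. Space is a periodic lattice of $L^D$ sites with spacing $a$, and time is continuous. We measure lengths and times in units of $1/\mu$ and fields in units of $v=\sqrt{6N/\lambda}\,\mu$. The equation of motion is then
\be
\label{eom}
(\Box+\phi_b\phi_b-1)\phi_a=J_a,\qquad \Box\equiv\partial_t^2+\Gamma\partial_t-\Delta,
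\ee
where $\Gamma>0$ is the damping rate, $\Delta$ is the lattice Laplacian and $J_a$ is a constant source. The initial ensemble is any homogeneous Gaussian one. This includes the quenches of Refs.~\cite{RT,BR}.

For $N\le D$ there are defects of codimension $N$ with a core: kinks and walls for $N=1$, vortices and strings for $N=2$, and monopoles for $N=3$. For $N=2$ and $D=1$ there are textures, which wind around the vacuum circle and have no core.

The eigenvalues of $-\Delta$ are $\omega_k^2$, where $\omega_k$ is the length of the vector with components $(e^{ik_ia}-1)/a$. It follows that
\be
\label{subadd}
\omega_{k+k'}\le\omega_k+\omega_{k'}.
\ee
We write the equal-time correlator, including its disconnected part, as
\be
\langle\phi_a(x,t)\phi_a(y,t)\rangle=\sum_kq_k(t)\,e^{ik\cdot(x-y)},
\ee
so that $q_k$ is the function $G(k,t,t)$ of Ref.~\cite{RT} multiplied by $N$ and divided by the volume. Our observables are its tail and its moments,
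\be
S(K,t)=\sum_{\omega_k\ge K}q_k,\qquad M_j=\sum_k\omega_k^{2j}q_k,\qquad \delta=1-M_0.
\ee

The energy density is $E=\frac12\langle\dot\phi_a\dot\phi_a\rangle+\frac12M_1+\frac14\langle(\phi_a\phi_a-1)^2\rangle$. Multiplying Eq.~(\ref{eom}) by $\phi_a$ eliminates the quartic term,
\be
\label{virial}
E=\tfrac12\langle\dot\phi_a\dot\phi_a\rangle+\tfrac14(M_1+\delta)-\tfrac14\langle\phi_a(\ddot\phi_a+\Gamma\dot\phi_a-J_a)\rangle .
\ee
The same formula will hold at NLO. If the approximation reproduces the one- and two-point functions, it therefore also reproduces $E$.

\section{Defect signals in the propagator\label{signals}}

\subsection{Defects with a core}

A dilute network of defects with density $n$ produces a Porod tail $G\propto n\,k^{-(D+N)}$ between the inverse defect separation and the inverse core size \cite{Bray}. In this range
\be
\label{porod}
S(K)\sim nK^{-N}.
\ee
The energy density of the network scales as $n$ for $N=1$, as $n\ln(1/n)$ for $N=2$ and as $n^{2/N}$ for $N\ge3$. At fixed $K$, the tail is thus a power of $E$, up to a logarithm. These standard estimates define the signal we are looking for. They play no part in the proofs.

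For randomly placed kinks of thickness $d=\sqrt2$ in the continuum, the correlator is \cite{RT}
\be
\label{kinkG}
G(k)=\frac{4n}{4n^2+k^2}\left(\frac{\pi kd/2}{\sinh(\pi kd/2)}\right)^2 .
\ee
To first order in $n$, its moments are $n$ times integrals over the profile $\tanh(x/d)$, which gives
\be
\label{kinkmoments}
\delta=2nd,\qquad M_1=\frac{\delta}{3},\qquad \frac{M_2}{M_1}=\frac25 .
\ee
The last ratio measures the core size, and it stays finite as $n\to0$.

This feature does not depend on the ansatz (\ref{kinkG}). Let us call a quench \emph{symmetric} if $J=0$ and the initial ensemble is O($N$) invariant, with a non-degenerate covariance for the fields and momenta. We show in Appendix \ref{full} that after a symmetric quench $q_k(t)$ converges in the full theory. For $N=1$ and any $D$ and $L$, the limit satisfies
\be
\label{fullkink}
M_2\ge M_1/\Lambda,\qquad \Lambda=1+12D(D+a^2)^2/a^2 .
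\ee

\subsection{Textures}

A texture is a plane wave, so an ensemble of textures gives a correlator that is frozen and spread over several momenta \cite{RT}. Each texture can also be rotated at no cost in energy. To see this in the two-point function, let $R(k;t,t')$ be the retarded response to a source in Eq.~(\ref{eom}), averaged over the ensemble and the field components. It is the classical spectral function. We define its late-time limit and the Laplace transform of that limit,
\be
\label{laplace}
\rho(k,\tau)=\lim_{t\to\infty}R(k;t+\tau,t),\qquad R_z(k)=\int_0^\infty d\tau\,e^{-z\tau}\rho(k,\tau).
\ee
We call a late-time state \emph{stable} if $\rho$ grows at most polynomially in $\tau$. We say that it has a \emph{Goldstone pole} if, for some $k$, $R_z(k)$ is unbounded as $z\downarrow0$.

We show in Appendix \ref{full} that after a symmetric quench with $N\ge2$, the full theory is stable and has a Goldstone pole. For $N=2$ and $D=1$ it also has $q_0>0$ and $q_{k_1}>0$ at $k_1=2\pi/(La)$, provided that $L\ge5$ and
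\be
\label{windcond}
(1-\omega_{k_1}^2)\cos k_1a>2\omega_{k_1}^2 .
\ee
This holds for all large $L$, and in particular for the lattice $a=0.7$, $L=256$ of Ref.~\cite{RT}.

\section{The 2PI-$1/N$ approximation at NLO\label{nlo}}

\subsection{Evolution equations}

We use the auxiliary field formulation of Ref.~\cite{Aarts}, in which the only NLO diagram has two $\phi$ lines and one line of the auxiliary field $\phi_a\phi_a-1$. Let $\mf_a(t)$ and $m(t)$ be the means of these fields, and $\vp_a$ and $\chi$ their fluctuations. For kernels depending on two space-time points, $\circ$ denotes the pointwise product. Juxtaposition denotes a sum over sites and an integral over time.

In the classical limit \cite{AartsBerges}, the NLO equations say that the correlators $F_{ab}=\langle\vp_a\vp_b\rangle$ and $C=\langle\chi\chi\rangle$ are those of the linear system
\begin{align}
(\Box+m)\vp_a+\mf_a\chi+(2F_{ab}\circ Y-C\circ R_{ab})\vp_b&=-\eta_a,\label{lin1}\\
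\chi-2\mf_a\vp_a+2(F_{ab}\circ R_{ab})\chi&=\zeta.\label{lin2}
\end{align}
Here $R_{ab}$ is the retarded response of $\vp_a$ to a source on the right of Eq.~(\ref{lin1}), and $Y$ is that of $\chi$ to a source on the right of Eq.~(\ref{lin2}). The sources $\eta_a$ and $\zeta$ are uncorrelated with each other and with the initial data. Their covariances are the statistical self-energies,
\be
\label{noise}
\langle\eta_a\eta_b\rangle=F_{ab}\circ C,\qquad \langle\zeta\zeta\rangle=2F_{ab}\circ F_{ab}.
\ee
The means obey
\be
\label{mean}
(\Box+m)\mf_a+\langle\chi\vp_a\rangle=J_a,\qquad m=\mf_a\mf_a+\langle\vp_a\vp_a\rangle-1,
\ee
with the correlators taken at coincident points. The linear system is only a compact way of writing closed equations for the kernels, and we do not assume in advance that the covariances are positive.

Eliminating $\chi$ gives the homogeneous equations of Ref.~\cite{BR}. In the symmetric case $\mf=0$, $F_{ab}=F\delta_{ab}$ and $R_{ab}=R\delta_{ab}$, and we have
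\be
\label{symm}
Y=(1+2NF\circ R)^{-1},\qquad R^{-1}=\Box+m+2F\circ Y-C\circ R,
\ee
together with $C=2NY(F\circ F)Y^{T}$. These are the equations of Ref.~\cite{RT}. In the notation used there, $C=2D_F$, and for $t>t'$ we have $R=e^{\Gamma t'}\rho$ and $Y=1-e^{\Gamma t'}D_\rho$. The instantaneous part of $2F\circ Y$ supplies the 2 in the factor $N+2$ of the effective mass.

\subsection{A form with a single time}

Eq.~(\ref{noise}) involves products of covariances, and a product of inner products is the inner product of tensor products. This suggests representing the fluctuations by vectors.

Let $\cK_1$ be the span of the initial variables $\vp_a(x,0)$ and $\dot\vp_a(x,0)$, with the covariance as inner product. For $n\ge2$, let $\cK_n$ be the direct sum of $\bigoplus_{i+j=n}\cK_i\otimes\cK_j$ and a separate copy of its symmetric part. The real Hilbert space $\cK=\bigoplus_n\cK_n$ then has the orthogonal decomposition
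\be
\cK=\cK_1\oplus U(\cK\otimes\cK)\oplus V({\rm Sym}^2\cK),
\ee
where $U$ and $V$ are the natural isometries. Lattice translations $\Theta_x$ act orthogonally on $\cK_1$, and on $\cK$ by acting on every tensor factor. Both $U$ and $V$ commute with them. From now on $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the inner product and norm.

We collect the fields into $\Phi=(\mf_a,\vp_a)\in{\mathbb R}^N\oplus\cK^N$ and $w=(m,\chi)\in{\mathbb R}\oplus\cK$, with translations acting trivially on $\mf$ and $m$. For a second vector $\Psi=(\bar\psi_a,\psi_a)$ we define the vertex
\begin{align}
T(w,\Phi,\Psi)={}&m\langle\Phi,\Psi\rangle+\langle\chi,\mf_a\psi_a+\bar\psi_a\vp_a\rangle
+\sqrt2\,\langle V^*\chi,\vp_a\otimes\psi_a\rangle\nonumber\\
&+\langle\psi_a,U(\vp_a\otimes\chi)\rangle+\langle\vp_a,U(\psi_a\otimes\chi)\rangle .\label{vertex}
\end{align}
It is bounded, translation invariant and symmetric in $\Phi$ and $\Psi$. We define $A$ and $B$ by
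\be
T(w,\Phi,\Psi)=\langle\Psi,A(w)\Phi\rangle=\langle w,B(\Phi,\Psi)\rangle
\ee
and consider the equation
\be
\label{ode}
\ddot\Phi+\Gamma\dot\Phi+\omega^2\Phi+A(w)\Phi=J,\qquad w=B(\Phi,\Phi)-(1,0).
\ee
Here $\omega^2=a^{-2}\sum_i(2-\Theta_{ae_i}-\Theta_{-ae_i})$, the source $J$ lies in ${\mathbb R}^N$, and the initial data are those of the site $x=0$.

Eq.~(\ref{ode}) is an ordinary differential equation with a bounded polynomial force. Its energy satisfies
\be
\label{energy}
E=\tfrac12|\dot\Phi|^2+\tfrac12|\omega\Phi|^2+\tfrac14|w|^2,\qquad
\frac{d}{dt}(E-J_a\mf_a)=-\Gamma|\dot\Phi|^2 .
\ee
Since $|w|\ge||\Phi|^2-1|$, the solution is bounded and exists for all times.

We prove in Appendix \ref{equiv} that the inner products of the vectors $\Theta_x\vp_a(t)$ and $\Theta_x\chi(t)$ give the unique solution of the NLO equations (\ref{lin1})--(\ref{mean}). In particular $q_k=|\Phi_k|^2$, where $\Phi_k$ is the component of momentum $k$ in the complexified space. Taking the inner product of Eq.~(\ref{ode}) with $\Phi$ and using $T(w,\Phi,\Phi)=|w|^2+m$ shows that $E$ obeys Eq.~(\ref{virial}).

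\subsection{A bound on the vertex}

We extend $T$ complex linearly. By translation invariance, $T(w_l,\Phi_k,\Psi_{k'})$ vanishes unless $l+k+k'=0$ modulo the reciprocal lattice. The property that distinguishes NLO from the full theory is that these terms can be summed in absolute value,
\be
\label{triad}
\sum_{l+k+k'=0}\big|T(w_l,\Phi_k,\Psi_{k'})\big|\le(|m|+3.7\,|\chi|)\,|\Phi||\Psi|\le4\,|w||\Phi||\Psi| ,
\ee
with no factor that depends on the number of modes.

To see this, note that the subspaces $\cK_k\otimes\cK_l$ of definite momenta are mutually orthogonal. The Cauchy--Schwarz inequality gives, for instance,
\be
\sum_{k,l}\big|\langle U^*\psi_a,\vp_{a,k}\otimes\chi_l\rangle\big|\le|\psi||\vp||\chi| .
\ee
The other two tensor terms in Eq.~(\ref{vertex}) are treated in the same way, and the remaining terms involve only one momentum sum. The total is at most
\be
|m||\Phi||\Psi|+|\chi|\left(|\mf||\psi|+|\bar\psi||\vp|+(2+\sqrt2)|\vp||\psi|\right).
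\ee
The matrix $\left(\begin{smallmatrix}0&1\\1&2+\sqrt2\end{smallmatrix}\right)$ has norm less than $3.7$, and $1+3.7^2<16$. This proves Eq.~(\ref{triad}).

We write $T[f]$ for the vertex with each term multiplied by a function $f(l,k,k')$. If $|f|\le f_1(l)f_2(k)f_3(k')$ with non-negative even functions $f_i$, Eq.~(\ref{triad}) implies
\be
\label{mult}
|T[f](w,\Phi,\Psi)|\le4\,|f_1w|\,|f_2\Phi|\,|f_3\Psi| .
\ee
If $|f|$ is bounded by a sum of such products, the bounds add.

\section{Looking for defects at NLO\label{absence}}

\subsection{Porod tails}

\begin{result}\label{r1}
Suppose that an NLO solution has $E\le\cE$ between the times $t_0$ and $t$, where $\cE>0$, and let
\be
\kappa^2=\sqrt{\cE}+\frac{\cE}{\Gamma^2},\qquad \gamma=\frac{\Gamma\kappa^2}{\Gamma^2+\kappa^2}.
\ee
Then, for every $K\ge\kappa$,
\be
\label{main}
S(K,t)\le\frac{8\cE}{\kappa^2}\exp\left[-c\,\min\left(\frac K\kappa,\ \gamma(t-t_0)\right)\right],
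\ee
where $c>0$ is a numerical constant.
\end{result}

For $J=0$ the energy decreases, so any $\cE\ge E(t_0)$ will do. When $\cE$ is small, $\kappa\simeq\cE^{1/4}$ and $\gamma\simeq\sqrt\cE/\Gamma$. After a waiting time of order $\Gamma K\cE^{-3/4}$, the tail is therefore bounded by a multiple of $\exp(-cK/\kappa)$. This is smaller than any power of $\cE$, which excludes Eq.~(\ref{porod}).

The same applies during coarsening. Suppose that $E(t)\le{\rm const}\times t^{-\alpha}$ for some $\alpha>0$, which we may reduce so that $\alpha\le4/3$. Taking $t_0=t/2$ gives, at fixed $K$ and large $t$,
\be
S(K,t)\le8\Gamma^2\exp\left(-c't^{\alpha/4}\right),
\ee
with $c'>0$ independent of the volume. The NLO equations cannot have both a power-law decay of the energy and a power-law decay of the tail, as a coarsening defect network does.

To prove Result \ref{r1}, we follow an energy with a weight that grows with momentum and is switched on slowly. The hypothesis and the definition of $\kappa$ give
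\be
\label{apriori}
|\dot\Phi|^2\le2\cE,\qquad|\omega\Phi|^2\le2\cE,\qquad|w|\le2\sqrt\cE\le2\kappa^2,\qquad \cE/\kappa^2\le\min(\kappa^2,\Gamma^2).
\ee
Let $\epsilon=10^{-5}$ and
\be
W=e^{sr}-1,\qquad r=\min(\omega,K),
\ee
where $s$ increases linearly from zero at time $t_0$ to $s_f=\min\left(\epsilon/\kappa,\ \epsilon^2\gamma(t-t_0)/K\right)$ at time $t$. Thus $s\le\epsilon/\kappa$ and $\dot sK\le\epsilon^2\gamma$.

Let $W_1,W_2,W_3$ be the values of $W$ at the momenta of the three arguments of $T$. The function $r$ is subadditive by Eq.~(\ref{subadd}), so each $1+W_i$ is at most the product of the other two. Hence $|W_1-W_3|\le W_2(1+\min(W_1,W_3))$, and
\begin{align}
|W_1^2-W_3^2|&\le W_2(W_1+W_3+2W_1W_3),\label{wa}\\
|W_1^2-W_2^2-W_3^2|&\le5W_2W_3(1+W_1).\label{wb}
\end{align}
For the second line we may take $W_2\le W_3$ and add $W_2^2\le W_2W_3$ to the first. The term $W_1W_2$ is at most $W_1W_2W_3$ if $W_3\ge1$. Otherwise $W_1\le3W_3$, and it is at most $3W_2W_3$.

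We now set $u=W\Phi$, $p=W\dot\Phi$ and $y=Ww$, and define
\begin{align}
\cL&=\tfrac14|p|^2+\tfrac14|p+\Gamma u|^2+\tfrac12|\omega u|^2+\tfrac14|y|^2,\\
\cD&=|p|^2+|\omega u|^2+|y|^2 .
\end{align}
These satisfy
\be
\label{compare}
\max\left(\tfrac14\cD,\tfrac18\Gamma^2|u|^2\right)\le\cL\le\cD+\tfrac12\Gamma^2|u|^2\le\frac\Gamma\gamma\left(\cD+\kappa^2|u|^2\right).
\ee
Modes with $\omega\le100\kappa$ have $W\le2s\omega$. Separating them from the rest, we find
\be
\label{split}
\kappa^2|u|^2\le10^{-4}\cD+8\epsilon^2\cE .
\ee

Because $W$ vanishes at zero momentum, it removes both $J$ and the constant in $w$. Differentiating $\cL$ with Eq.~(\ref{ode}) therefore gives
\be
\label{dL}
\dot\cL=-\frac\Gamma2\left(|p|^2+|\omega u|^2+\tfrac12|y|^2\right)+\cR_1+\frac\Gamma2\cR_2+\cR_3,
\ee
where $\cR_3$ comes from the time dependence of $W$, and
\be
\cR_1=T[W_1^2-W_3^2](w,\Phi,\dot\Phi),\qquad \cR_2=\tfrac12T[W_1^2-W_2^2-W_3^2](w,\Phi,\Phi).
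\ee
By Eqs.~(\ref{mult}), (\ref{wa}) and (\ref{wb}),
\be
|\cR_1|\le4|u|\left(|w||p|+|y||\dot\Phi|+2|y||p|\right),\qquad|\cR_2|\le10|u|^2(|w|+|y|).
\ee

Initially $\cL=0$. We claim that it never reaches $\cL_*=\epsilon\cE(1+\Gamma^2/\kappa^2)=\epsilon\Gamma\cE/\gamma$. As long as $\cL\le\cL_*$, we have
\be
\label{ubound}
|u|^2\le16\,\epsilon\,\cE/\kappa^2 .
\ee
For $\Gamma\ge\kappa$ this follows from $|u|^2\le8\cL/\Gamma^2$, and for $\Gamma<\kappa$ from Eq.~(\ref{split}) with $\cD\le4\cL$. Using Eqs.~(\ref{apriori}) and (\ref{ubound}), the five terms in $|\cR_1|+\frac\Gamma2|\cR_2|$ obey
\begin{align}
4|u||w||p|&\le\tfrac1{16}\Gamma|p|^2+256\,\Gamma\kappa^2|u|^2,\nonumber\\
4|u||y||\dot\Phi|&\le\tfrac1{32}\Gamma|y|^2+256\,\Gamma\kappa^2|u|^2,\nonumber\\
8|u||y||p|&\le16\sqrt\epsilon\,\Gamma\cD\le\tfrac1{16}\Gamma\cD,\\
5\Gamma|u|^2|w|&\le10\,\Gamma\kappa^2|u|^2,\nonumber\\
5\Gamma|u|^2|y|&\le\tfrac1{32}\Gamma|y|^2+200\,\Gamma|u|^4\le\tfrac1{32}\Gamma|y|^2+\Gamma\kappa^2|u|^2.\nonumber
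\end{align}
Inserting these in Eq.~(\ref{dL}), and then using Eqs.~(\ref{split}) and (\ref{compare}), we obtain
\begin{align}
\dot\cL-\cR_3&\le-\tfrac18\Gamma\cD+523\,\Gamma\kappa^2|u|^2\nonumber\\
&\le-\Gamma\left(\tfrac1{16}\cD+\kappa^2|u|^2\right)+4200\,\epsilon^2\Gamma\cE
\le-\tfrac1{16}\gamma\cL+4200\,\epsilon^2\Gamma\cE .\label{step}
\end{align}

It remains to bound $\cR_3$. We have $\cL=\sum_kW^2\ell_k$, where
\be
0\le\ell_k\le\tfrac34|\dot\Phi_k|^2+\tfrac12\omega_k^2|\Phi_k|^2+\tfrac14|w_k|^2+\tfrac12\Gamma^2|\Phi_k|^2 ,
\ee
and so $\cR_3=2\dot s\sum_krW(1+W)\ell_k$. Modes with $W\ge1$ contribute at most $4\dot sK\cL$. For the others, $rW(1+W)$ is at most $2K$ and also at most $4s\omega^2$. We use the first bound on the first three terms of $\ell_k$, whose sum over $k$ is at most $\frac32\cE$, and the second bound on the last term. Since $s\le K/\kappa^2$,
\be
\cR_3\le4\dot sK\cL+6\dot sK\cE+8\dot ss\Gamma^2\cE\le4\epsilon^2\gamma\cL+8\epsilon^2\Gamma\cE .
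\ee
Together with Eq.~(\ref{step}), this shows that at $\cL=\cL_*$
\be
\dot\cL\le\epsilon\Gamma\cE\left(-\tfrac1{16}+4208\,\epsilon+4\epsilon^2\right)<0,
\ee
which proves the claim.

Eq.~(\ref{ubound}) therefore holds at time $t$, where it gives
\be
(e^{s_fK}-1)^2S(K,t)\le16\epsilon\cE/\kappa^2 .
\ee
If $e^{s_fK}\ge2$, this implies $S\le8(\cE/\kappa^2)e^{-2s_fK}$. If not, the same bound follows from $S\le M_1/K^2\le2\cE/\kappa^2$. This is Eq.~(\ref{main}) with $c=2\epsilon^2$.

\subsection{Kinks}

The constant $c$ obtained above is very small, so Result \ref{r1} is a statement about the dilute limit. At late times there is also a bound with constants of order one.

\begin{result}\label{r2}
For $J=0$, every limit point of the NLO correlator as $t\to\infty$ has $0\le\delta\le1$ and
\be
\label{moment}
M_2\le\left[\delta+3.7\sqrt{\delta(1-\delta)-M_1}\,\right]M_1 .
\ee
\end{result}

By Eqs.~(\ref{ode}) and (\ref{energy}), $\Phi$ and its first three time derivatives are bounded, and $\int|\dot\Phi|^2dt$ is finite. Hence $\dot\Phi\to0$, then $\ddot\Phi\to0$, and
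\be
\label{static}
\omega^2\Phi+A(w)\Phi\to0 .
\ee
Since $m=-\delta$, the inner product with $\Phi$ gives $|\chi|^2=\delta(1-\delta)-M_1$ in the limit. In particular $0\le\delta\le1$. The inner product with $\omega^2\Phi$ gives
\be
M_2+\tfrac12|\omega w|^2-\tfrac12T[\omega_l^2-\omega_k^2-\omega_{k'}^2](w,\Phi,\Phi)\to0 .
\ee
The three frequencies obey the triangle inequalities, so the factor in brackets has modulus at most $2\omega_k\omega_{k'}$. The first bound in Eq.~(\ref{triad}) now gives Eq.~(\ref{moment}).

For the kink moments (\ref{kinkmoments}), Eq.~(\ref{moment}) would require
\be
\tfrac25\le\delta+3.7\sqrt{\tfrac23\delta-\delta^2},
\ee
which fails for $0<nd\le0.008$. The NLO solution cannot settle into such a kink gas. The two densities fitted in Ref.~\cite{RT}, $nd\approx0.016$ and $0.03$, lie somewhat above this range.

We can also compare with the full theory directly. Eq.~(\ref{moment}) implies $M_2\le4.7\sqrt\delta\,M_1$, which contradicts Eq.~(\ref{fullkink}) if $M_1>0$ and $\delta<(5\Lambda)^{-2}$. Whenever a symmetric quench with $N=1$ ends in such a dilute state, the NLO correlator does not approach the true one, even along a sequence of times. Appendix \ref{full} shows that such quenches exist.

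\subsection{Textures}

Textures give no tail, so a different argument is needed.

\begin{result}\label{r3}
Consider a symmetric quench at NLO. Suppose that $q_k(t_j)\to q_k$ and $R(k;t_j+\tau,t_j)\to\rho(k,\tau)$ along a sequence $t_j\to\infty$, and that the limit is stable and has a Goldstone pole. Then all momenta with $q_k>0$ have the same value of $\omega_k$. If $D=1$ and $N\ge2$, the limit is the vacuum, $q_k=\delta_{k,0}$.
\end{result}

We pass to a subsequence along which $|\chi_k|^2\to c_k\ge0$. Because $\dot\Phi\to0$, the kernels $F$ and $C$ converge to time-independent limits, uniformly on each window $[t_j,t_j+\tau]$. The response depends continuously on them (Appendix \ref{equiv}), so $\rho$ solves Eq.~(\ref{symm}) with constant coefficients. Its Laplace transform obeys
\begin{align}
1&=R_z(k)\left[z^2+\Gamma z+\omega_k^2+m+\frac2N\sum_lq_{k-l}Y_z(l)-\sum_lc_{k-l}R_z(l)\right],\label{gap}\\
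Y_z(l)&=\Big(1+2\sum_{k'}q_{l-k'}R_z(k')\Big)^{-1}.
\end{align}
These equations hold for large $z$. Stability makes $R_z$ analytic for ${\rm Re}\,z>0$, so they hold there as identities between meromorphic functions.

For large real $z$, all the $R_z(k)$ are positive. Suppose that one of them first vanishes at some $z>0$ as $z$ is lowered. At that point $0<Y_z\le1$ and the bracket in Eq.~(\ref{gap}) is finite, which is a contradiction. Hence $R_z(k)>0$ for all $z>0$, and the bracket is positive. Summing it over $k$ gives
\be
\Big(\sum_kc_k\Big)\Big(\sum_kR_z(k)\Big)\le\sum_k\Big(z^2+\Gamma z+\omega_k^2+m+\frac2N\sum_lq_l\Big).
\ee
The right-hand side stays bounded as $z\downarrow0$, so a Goldstone pole forces all $c_k$ to vanish. Eq.~(\ref{static}) then reduces to $(\omega_k^2+m)q_k=0$, which is the first statement.

For $D=1$, it follows that at most two of the $q_k$ are non-zero. We set $k=0$ in Eq.~(\ref{gap}) and use
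\be
2q_lY_z(l)R_z(0)\le\frac{2q_lR_z(0)}{1+2q_lR_z(0)}<1 .
\ee
For $N\ge2$, this gives $R_z(0)(z^2+\Gamma z+m)>1-2/N\ge0$ for all $z>0$, so $m\ge0$. Then $\sum_kq_k=1+m$ is non-zero, and $(\omega_k^2+m)q_k=0$ leaves only $m=0$ and $q_k=\delta_{k,0}$.

By section \ref{signals}, the full O(2) theory on a ring satisfying Eq.~(\ref{windcond}) is stable, has a Goldstone pole and has weight at $k_1\neq0$. Its late-time two-point function is therefore never a limit point of the NLO solution, for any damping rate and any symmetric quench.

\section{Conclusions\label{conclusions}}

We have proved that the classical, homogeneous 2PI-$1/N$ equations at NLO cannot produce the Porod tail of a dilute network of defects. This establishes the failure seen for kinks in Refs.~\cite{RT,BR} in the dilute limit. It also extends that failure to walls, vortices, strings and monopoles in any dimension, and to arbitrarily late times.

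The reason can be read off from Eq.~(\ref{triad}). In the full theory, a small energy density means only that $\phi_a\phi_a-1$ is small on average. It can still be of order one in rare places, and those places are the defect cores. At NLO its role is played by the operator $A(w)$, whose norm is at most $8\sqrt E$, so the approximation has no room for rare large values. This is not a matter of poor convergence at small $N$, because the bound is uniform in $N$. The argument relies on homogeneity, and so it does not affect the inhomogeneous method of Ref.~\cite{BR}.

Several questions remain open. Result \ref{r3} concerns the statistical and spectral functions together, and it does not exclude a texture-like hump in the equal-time correlator of a state that is unstable or has no Goldstone pole. Our proofs use damping and the classical limit. They also use the positive energy (\ref{energy}), for which we have no counterpart beyond NLO. The expectation of Ref.~\cite{RT} that higher orders fail as well is therefore still a conjecture.

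\appendix

\section{Equivalence with the 2PI equations\label{equiv}}

We first show that bounded continuous functions $\mf$, $m$, $F$ and $C$ determine the responses for all times. Eliminating $\chi$ from Eqs.~(\ref{lin1}) and (\ref{lin2}) gives, with $R_0=\Box^{-1}$,
\begin{align}
I&=(1+2F_{ab}\circ R_{ab})^{-1},\qquad Y=I-2I\mf_aR_{ab}\mf_bI,\nonumber\\
R&=R_0-R_0\left[m+2\mf I\mf^T+2F\circ Y-C\circ R\right]R .\label{fixed}
\end{align}
For a retarded kernel $Z=Z_0(t)\delta(t-t')+Z_1(t,t')$, define
\be
\|Z\|_z=\sup_t|Z_0(t)|+\int_0^\infty d\tau\,e^{-z\tau}\sup_t|Z_1(t+\tau,t)|,
\ee
using the maximum row sum over sites and components. This norm is submultiplicative. Pointwise multiplication by $F$ or $C$ is bounded in it, and $\|R_0\|_z\to0$ as $z\to\infty$. For large $z$, Eq.~(\ref{fixed}) is therefore a contraction on the ball $\|R\|_z\le2\|R_0\|_z$, and it has a continuous solution. The solution in a time window depends only on the coefficients in that window, and it depends on them continuously.

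Now take the solution of Eq.~(\ref{ode}), and write $\vp_a(x,t)=\Theta_x\vp_a(t)$ and $\chi(x,t)=\Theta_x\chi(t)$. Define $F$ and $C$ as their inner products, and $R$ and $Y$ by Eq.~(\ref{fixed}). The vectors
\be
\eta_a=U(\vp_a\otimes\chi),\qquad\zeta=\sqrt2\,V(\vp_a\otimes\vp_a)
\ee
have the inner products (\ref{noise}). They are orthogonal to each other and to the initial data. The ${\mathbb R}^N$ component of Eq.~(\ref{ode}) and the scalar component of $w$ give Eq.~(\ref{mean}). The other components are
\begin{align}
(\Box+m)\vp_a+\mf_a\chi+\sqrt2\,(V^*\chi)\cdot\vp_a+(U^*\vp_a)\cdot\chi&=-\eta_a,\label{comp1}\\
\chi-2\mf_a\vp_a-2\,\vp_a\cdot(U^*\vp_a)&=\zeta,\label{comp2}
\end{align}
where a dot contracts a vector with the adjacent factor of a tensor. We must show that these are the same as Eqs.~(\ref{lin1}) and (\ref{lin2}).

Let $(\tilde\vp,\tilde\chi)$ be the $\cK$-valued solution of Eqs.~(\ref{lin1}) and (\ref{lin2}) with these sources and the same initial data. That system has numerical coefficients, so we can apply $U^*$ and $V^*$ to it. Each of them annihilates the initial data and one of the sources, and therefore
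\be
U^*\tilde\vp_a=-R_{ab}(\vp_b\otimes\chi),\qquad V^*\tilde\chi=\sqrt2\,Y(\vp_b\otimes\vp_b).
\ee
Contracting these tensors gives precisely the memory terms,
\begin{align}
\sqrt2\,(V^*\tilde\chi)\cdot\vp_a&=2(F_{ab}\circ Y)\vp_b,\nonumber\\
(U^*\tilde\vp_a)\cdot\chi&=-(C\circ R_{ab})\vp_b,\\
\vp_a\cdot(U^*\tilde\vp_a)&=-(F_{ab}\circ R_{ab})\chi .\nonumber
\end{align}
Comparing with Eqs.~(\ref{comp1}) and (\ref{comp2}), we see that $\delta\vp=\tilde\vp-\vp$ and $\delta\chi=\tilde\chi-\chi$ solve the linear system with zero initial data. The two right-hand sides are
\be
-\sqrt2\,(V^*\delta\chi)\cdot\vp_a-(U^*\delta\vp_a)\cdot\chi\qquad{\rm and}\qquad2\,\vp_a\cdot(U^*\delta\vp_a).
\ee
On any finite interval, with norms maximised over sites, there is thus a constant $b$ such that
\be
|\delta\vp(t)|\le b\int_0^t(|\delta\vp|+|\delta\chi|),\qquad
|\delta\chi(t)|\le b|\delta\vp(t)|+b\int_0^t(|\delta\vp|+|\delta\chi|).
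\ee
By Gronwall's inequality both vanish. Hence $F$, $C$, $R$, $Y$ and $\mf$ solve the NLO equations.

For uniqueness, take two continuous solutions with the same initial data on a finite interval. Let $\Delta_1(t)$ be the largest difference in $\mf$, $F$ and $R$ at times up to $t$, and $\Delta_2(t)$ the largest difference in $C$ and $Y-1$. All the equations are causal and polynomial. Those for $Y$ and for the covariance of $\chi$ give $\Delta_2\le b\Delta_1+b\int_0^t\Delta_2$. Those that contain $\Box$ gain a further time integration when it is inverted, and give $\Delta_1\le b\int_0^t(\Delta_1+\Delta_2)$. Again both vanish. Uniqueness also shows that O($N$) invariant data with $J=0$ give an O($N$) invariant solution.

\section{The full classical theory at late times\label{full}}

We consider a symmetric quench. Eq.~(\ref{eom}) is a finite-dimensional damped system with an analytic potential, and its solutions are bounded. Every solution therefore converges to a static configuration $\phi_\infty$, with $\dot\phi\to0$ \cite{HJ}.

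Let $H$ be the Hessian of the energy at $\phi_\infty$. Near a static configuration whose Hessian has a negative eigenvalue, all orbits that stay nearby lie in a centre-stable manifold of positive codimension \cite{Shub}. Countably many such neighbourhoods cover all these configurations, and the flow preserves null sets. Hence $H\ge0$ with probability one. The initial energy bounds the field at all times, so $q_k(t)$ converges by dominated convergence.

\subsection*{Kinks}

Let $N=1$ and let $\phi$ be static, so that $-\Delta\phi=(1-\phi^2)\phi$. The maximum principle gives $|\phi|\le1$. At a site with $\phi_x\ge0$, the non-negative function $h=1-\phi$ satisfies $\Delta h_x\le2h_x$. Each neighbour $y$ then has $0\le h_y\le2(D+a^2)h_x$. The same argument applies to $-\phi$, so the gradient $g_{xy}=(\phi_x-\phi_y)/a$ obeys
\be
|g_{xy}|\le\beta(1-\phi_x^2),\qquad\beta=2(D+a^2)/a .
\ee
Multiplying the static equation by $-\Delta\phi$ and summing by parts, we find
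\begin{align}
\sum_{\rm links}g_{xy}^2&=\sum_x(\Delta\phi_x)^2+\sum_{\rm links}g_{xy}^2(\phi_x^2+\phi_x\phi_y+\phi_y^2)\nonumber\\
&\le\sum_x(\Delta\phi_x)^2+3D\beta^2\sum_x\phi_x^2(1-\phi_x^2)^2=(1+3D\beta^2)\sum_x(\Delta\phi_x)^2 .
\end{align}
The ensemble average is Eq.~(\ref{fullkink}).

To obtain a quench with $M_1>0$ and arbitrarily small $\delta$, fix $D$ and $L\ge2$ and take $a$ large. By the implicit function theorem, a non-uniform pattern of values $\pm1$ continues from $a=\infty$ to a non-degenerate local minimum of the energy. Its basin of attraction is open, so $M_1>0$ for every non-degenerate Gaussian ensemble. Now scale the initial variances of all non-zero modes towards zero. Almost every homogeneous initial condition lies in the open basin of one of the two vacua, so $\delta\to0$ by dominated convergence.

\subsection*{Textures}

For a single realisation, the response over a time $\tau$ is bounded by $\exp[b(1+\tau)(1+E_0^{1/4})]$, where $E_0$ is the initial energy and $b$ is a constant. This is integrable over Gaussian data, because $E_0^{1/4}$ grows at most linearly in them. The limit $\rho$ is therefore the average of the solution of
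\be
\ddot g+\Gamma\dot g+Hg=0,\qquad g(0)=0,\quad\dot g(0)=1 .
\ee
Since $H\ge0$, we have $\|g\|\le\tau$, and the limit is stable. The configuration $\phi=0$ is unstable, so $\phi_\infty\ne0$ with probability one. For $N\ge2$, a rotation of $\phi_\infty$ is then a zero mode of $H$, and
\be
\sum_kR_z(k)=\frac1N\left\langle{\rm Tr}\,(z^2+\Gamma z+H)^{-1}\right\rangle\ge\frac1{N(z^2+\Gamma z)} .
\ee
This is a Goldstone pole.

For $N=2$ and $D=1$, the plane wave $\phi_1+i\phi_2=\sqrt{1-\omega_k^2}\,e^{ikx}$ is static. Its amplitude and phase perturbations with wave number $l$ have the Hessian
\be
\begin{pmatrix}\omega_l^2\cos ka+2(1-\omega_k^2)&i\sigma\\-i\sigma&\omega_l^2\cos ka\end{pmatrix},
\qquad\sigma=\frac{2\sin ka\,\sin la}{a^2},
\ee
where $\sigma^2\le4\omega_k^2\omega_l^2$. For $k=0$, and for $k=k_1$ under the condition (\ref{windcond}), this matrix is positive definite at every $l\ne0$. At $l=0$ its only zero mode is the global rotation. Each of these two circles of solutions is thus an isolated local minimum of the energy and attracts an open set of initial data. Both occur with positive probability, so $q_0>0$ and $q_{k_1}>0$.

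\end{document}
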